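\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Ground states under one-sided compactness]{Ground states of generalized nonlinear wave equations under one-sided compactness and without a control condition}
\author{Claude}
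\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-periodic solutions of $\cA u+\partial_{tt}u=q|u|^{p-2}u$ with a weight $q\ge0$ that may vanish on large sets. Mandel and Weth found a ground state under three assumptions: both nonzero spectral subspaces of the wave operator embed compactly into $L^p$, the weight controls the kernel, and the weight is positive on an open set. Assuming only compactness for the positive subspace, we give a necessary and sufficient condition for the existence of a ground state. On closed manifolds it holds for every continuous $q\not\equiv0$, and we then also obtain infinitely many solutions. Without the control condition the energy space has to be completed, and we show that this cannot be avoided. The applications include arbitrary bounded weights on the circle, the classical wave equation on all spheres, odd powers of the Laplacian on $\T^2$, and the full subcritical range of exponents for the plate equation on tori.
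\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq:main}
\cA u+\partial_{tt}u=q(x,t)|u|^{p-2}u\qquad\text{on }X:=M\times\bS^1,
\end{equation}
where $\bS^1=\R/2\pi\Z$, $2<p<\infty$ and $0\le q\in L^\infty(X)$. The model case is $\cA=P(-\Delta)$ on a closed Riemannian manifold $M$, with a real polynomial $P$ such that $P(\tau)\to\infty$ as $\tau\to\infty$. It contains wave, Klein--Gordon, beam and plate equations. More generally, $M$ may be a compact metric space with a finite Borel measure. We use the following two conditions, which hold in the model case.
\begin{itemize}
\item[(A)] $\cA$ is selfadjoint in $L^2(M)$, bounded below, and has compact resolvent.
\item[(L)] For every nonempty open $O\subset M$, the Rayleigh quotient of $\cA$ is unbounded on $\{\phi\in D(\cA):\phi=0\text{ off }O\}$, and $\phi=0$ in $O$ implies $\cA\phi=0$ in $O$.
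\end{itemize}
Let $(\zeta_k)$ be a real orthonormal eigenbasis of $\cA$ with eigenvalues $\nu_k$. The operator $L:=\cA+\partial_{tt}$ is selfadjoint in $H:=L^2(X)$, with eigenfunctions $\zeta_k(x)e^{ilt}$ and eigenvalues $\lambda_{kl}=\nu_k-l^2$, $l\in\Z$. We split $u=u^++u^0+u^-$ according to the sign of $\lambda_{kl}$. Writing $\hat u(k,l)$ for the coefficients of $u$ in the normalized eigenbasis, we put
\[
\|u^\pm\|_\pm^2:=\sum_{\pm\lambda_{kl}>0}|\lambda_{kl}||\hat u(k,l)|^2,\qquad E^\pm:=\{u\in H:u=u^\pm,\ \|u\|_\pm<\infty\}.
\]
In the examples of interest, $E^+$, $E^-$ and often $\ker L$ are infinite-dimensional.

Mandel and Weth \cite[Theorem 1.2]{MW} proved that \eqref{eq:main} has a ground state if (A) and (L) hold, $q>0$ on a nonempty open set, and the following two conditions are satisfied.
\begin{itemize}
\item[$(CE)_p$] Both $E^+$ and $E^-$ embed compactly into $L^p(X)$.
\item[$(CC)_q$] $\int_Xh^2\le C\int_Xqh^2$ for all $h\in\ker L$.
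\end{itemize}
Each hypothesis excludes natural problems. Condition $(CE)_p$ fails for $\cA=-\Delta$ on $\bS^3$. Condition $(CC)_q$ fails for the wave equation on $\bS^1$ whenever $q$ is supported in a small disc. The open set rules out general measurable weights. Our standing assumption will only be
\begin{itemize}
\item[$(CE)_p^+$] $E^+$ embeds compactly into $L^p(X)$.
\end{itemize}
In particular, $E^-$ need not be contained in $L^p(X)$.

To state the results, let $Y:=L^p(X,q\,d(x,t))$ with norm $|u|_q:=(\int_Xq|u|^p)^{1/p}$, and set
\[
\cD:=\{u\in H:u^\pm\in E^\pm,\ |u|_q<\infty\},\qquad\|u\|^2:=\|u^+\|_+^2+\|u^-\|_-^2+|u|_q^2.
\]
Under the hypotheses of \cite{MW}, this is the energy space of that paper, with an equivalent norm. In general we let $E$ be the Hausdorff completion of $\cD$. Thus, if $\cH^\pm$ is the completion of $E^\pm$, then $E$ is the closure of $\{(u^+,u^-,u):u\in\cD\}$ in $\cH^+\times\cH^-\times Y$. The third component of $u\in E$ is again denoted by $u$. We define
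\[
B(u,v):=\langle u^+,v^+\rangle_+-\langle u^-,v^-\rangle_-,\qquad\Phi(u):=\tfrac12B(u,u)-\tfrac1p|u|_q^p,
\]
as well as $Z:=\{u\in E:u^+=0\}$ and $\cN:=\{v\in E:|v|_q=0\}$.

\begin{defn}\label{def}
A \emph{weak solution} of \eqref{eq:main} is an element $u\in E$ with $B(u,v)=\int_Xq|u|^{p-2}uv$ for all $v\in E$. A \emph{ground state} minimizes $\Phi$ among the nonzero weak solutions. The \emph{index} $\iota(q)$ is the supremum of the dimensions of all subspaces $S\subset\cH^+\times\cH^-$ such that $B$ is positive definite on $S$ and $B(S,\cN)=0$.
\end{defn}

The condition $B(\varphi,\cN)=0$ is a weak form of the requirement that $L\varphi$ vanish where $q$ does. Parts of our main theorem involve one of two spectral conditions.
\begin{itemize}
\item[(I)] $0$ is not an accumulation point of the set $\sigma(L)$.
\item[(G)] There is $\gamma>0$ such that $l^2-\nu_k\ge\gamma|l|$ whenever $l^2>\nu_k$.
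\end{itemize}
Condition (I) follows from $(CE)_p$, and also from $(CE)_p^+$ together with (G). Condition (G) holds if every $\nu_k$ is the square of an integer, as in all five applications in \cite{MW}.

\begin{thm}\label{thm:main}
Assume {\rm(A)} and $(CE)_p^+$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:main} has a nonzero weak solution if and only if $\iota(q)\ge1$. In that case it has a ground state, whose energy is
\begin{equation}\label{eq:minimax}
c_*=\inf_{w\in E^+\setminus\{0\}}\ \sup_{t>0,\ z\in Z}\Phi(tw+z)>0.
\end{equation}
If $\iota(q)=\infty$, there are also weak solutions $u_n$ with $\Phi(u_n)\to\infty$.
\item[(ii)] If $(CC)_q$ and {\rm(I)} hold, then $E=\cD\subset L^2(X)$.
\item[(iii)] We have $\iota(q)=\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] {\rm(L)} holds and $\inf_Oq>0$ for a nonempty open set $O\subset X$;
\item[(b)] {\rm(L)}, {\rm(I)} and $(CC)_q$ hold, and $q>0$ on a nonempty open set;
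\item[(c)] we are in the model case, {\rm(G)} and $(CC)_q$ hold, and $q\not\equiv0$.
\end{itemize}
\end{itemize}
\end{thm}

Case (b) contains \cite[Theorem 1.2]{MW}, with the same notion of solution and without any embedding of $E^-$ into $L^p$. Case (a) dispenses with the control condition, and case (c) with the open set. In the model case, $(CE)_p^+$ alone therefore suffices for every continuous $q\not\equiv0$.

We turn to examples. We say that \emph{property} (S) holds if \eqref{eq:main} has a ground state and a sequence of weak solutions with energies tending to infinity. On the circle, the geometric conditions on $q$ in \cite[Theorems 1.3 and 1.4]{MW} disappear.

\begin{thm}\label{thm:circle}
Let $M=\bS^1$, $\cA=(-\Delta)^m$ with $m\in\N$, and $2<p<\infty$. Then {\rm(S)} holds for every $q\not\equiv0$. If $m\ge2$, then $E=\cD$.
\end{thm}

Next let $c_N:=(\frac{N-1}2)^2$. Among the operators $-\Delta+c$ on $\bS^N$, the case $c=c_N$ with $N$ odd is treated in \cite[Theorem 1.8]{MW}, for weights that are bounded below on $\omega\times\bS^1$ with an open set $\omega$ meeting all great circles. The following result includes the classical wave equation $c=0$.

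\begin{thm}\label{thm:sphere}
Let $M=\bS^N$, $N\ge2$, $\cA=-\Delta+c$ and $2<p<\frac{2(N+1)}{N-1}$. Then {\rm(S)} holds in each of the following cases:
\begin{itemize}
\item[(i)] $N$ is even, $c\in\R$ and $q\not\equiv0$;
\item[(ii)] $N$ is odd, $c<c_N$ and $q>0$ on a nonempty open set;
\item[(iii)] $N$ is odd, $c=c_N$ and $\inf_Oq>0$ for a nonempty open set $O$.
\end{itemize}
In the first two cases $E=\cD$.
\end{thm}

For $\cA=(-\Delta)^m$ with even $m$ we enlarge the range of exponents in \cite[Theorems 1.5 and 1.7]{MW}. The new upper bound $p^*$ is defined in the table. It exceeds the previous bound whenever that bound is finite.

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}\hline
$M$&$m$&bound in \cite{MW}&$p^*$\\\hline
$\T^N$&$2$&$\frac{2N}{(N-2)_+}$&$\frac{2(N+2)}{(N-2)_+}$\\
$\T^N$&$4,6,\dots$&$\frac{2N}{(N-m)_+}$&$\min\{\frac{2N}{(N-m-2)_+},\frac{2(N+4)}{(N-m)_+}\}$\\
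$\bS^N$&$2,4,\dots$&$\frac{2(N+1)}{(N-m)_+}$&$\min\{\frac{2N}{(N-m-1)_+},\frac{2(N+2)}{(N-m)_+}\}$\\\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm:poly}
Let $\cA=(-\Delta)^m$ and $\inf_Oq>0$ for a nonempty open set $O\subset X$. Then {\rm(S)} holds in each of the following cases:
\begin{itemize}
\item[(i)] $M\in\{\T^N,\bS^N\}$, $N\ge2$, $m$ is even and $2<p<p^*$;
\item[(ii)] $M=\T^2$, $m\ge3$ is odd and $2<p\le4$.
\end{itemize}
If $(CC)_q$ holds as well, then $E=\cD$.
\end{thm}

The exponent $p^*$ is the exact threshold for $(CE)_p^+$ when $m=2$, when $M=\T^N$ and $m=4$, and whenever $N\ge2m+4$; see Proposition~\ref{prop:even}. Odd $m\ge3$ on tori was left open in \cite[Remark 1.6]{MW}. Part (ii) treats $N=2$; we have no result for $N\ge3$.

Our last theorem marks the limits of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:counter}
Let $2<p<\infty$.
\begin{itemize}
\item[(i)] For $M=\T^N$, $N\ge2$, $\cA=-\Delta$ and $q\equiv1$, there are nonzero weak solutions but no ground state.
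\item[(ii)] For $M=\bS^1$ and $\cA=-\Delta$, there is a weight with $0<q\le1$ everywhere such that $u=0$ is the only distributional solution with $u\in L^2(X)$ and $|u|_q<\infty$.
\item[(iii)] For $M=\bS^N$, $N\ge3$ odd, and $\cA=-\Delta+c_N$, there is a set $\Omega$ of positive measure such that $u=0$ is the only weak solution for $q=\ind_\Omega$.
\end{itemize}
\end{thm}

By (i), $(CE)_p^+$ cannot be omitted. By (ii), the theorem of \cite{MW} becomes false if $(CC)_q$ is deleted and solutions are still sought in $\cD$, so the passage to $E$ is needed. By (iii), the control condition and the open set cannot be dropped simultaneously.

\begin{rem}
(i) In the model case a weak solution solves \eqref{eq:main} in the sense of distributions on every open set $O$ with $\inf_Oq>0$. Indeed, for $v\in C_c^\infty(O)$ the identity $B(u,v)=\int uLv$ extends from $\cD$ to $E$ by continuity. Under $(CE)_p$ the completion affects only the kernel component: $u-u^+-u^-$ is a limit in $Y$ of elements of $\ker L$.

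(ii) More general nonlinearities, including those of \cite{MW}, are covered by Theorem~\ref{thm:general}.
\end{rem}

We finally place our approach in the literature. Variational methods for periodic waves originate with Rabinowitz \cite{Ra} and Brezis, Coron and Nirenberg \cite{BCN}; for spheres see \cite{Zh,BM}. Formula \eqref{eq:minimax} is of the type found by Szulkin and Weth \cite{SW}. For vanishing weights and an infinite-dimensional kernel, the only earlier result we know is \cite{MW}. There $\Phi$ is maximized over half spaces $\R^+w+Z$, which is possible only for some $w$. We maximize over $w+Z$, which is always possible. This reduction by concavity is classical \cite{Am} and was used in a reflexive setting by Mederski, Schino and Szulkin \cite{MSS}. The new points are the index criterion, its verification for measurable weights, and the counterexamples. The embeddings are deduced from known estimates in harmonic analysis and number theory, which are credited where they are used.

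\subsection{Organization of the paper}
Section~\ref{sec:abstract} contains the critical point theory. In Section~\ref{sec:wave} we apply it to \eqref{eq:main} and compute the index. Section~\ref{sec:emb} deals with $(CE)_p^+$, and Section~\ref{sec:control} with the control condition and the effects of its failure. The remaining proofs are assembled in Section~\ref{sec:proofs}.

\section{An abstract existence criterion}\label{sec:abstract}

In this section $\cH^+=E^+$ and $\cH^-$ are arbitrary real Hilbert spaces, and $Y=L^p(\mu)$ for a finite measure $\mu$ and $p>2$. We keep the symbol $|\cdot|_q$ for the norm of $Y$. Let $E$ be a closed, hence reflexive, subspace of $\cH^+\times\cH^-\times Y$ with the following property.
\begin{itemize}
\item[(E)] There is a compact linear map $T:E^+\to Y$ with $(w,0,Tw)\in E$ for all $w\in E^+$.
\end{itemize}
We define $B$, $Z$, $\cN$ and the index $\iota$ as above. Identifying $w$ with $(w,0,Tw)$, we have $E=E^+\oplus Z$. Let $f\in C(\R)$ and $F(s)=\int_0^sf$ satisfy, for some $c_0,C>0$,
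\begin{itemize}
\item[(F1)] $f$ is strictly increasing, $f(s)=o(s)$ as $s\to0$, and $|f(s)|\le C(1+|s|^{p-1})$;
\item[(F2)] $sf(s)-2F(s)\ge c_0|s|^p-C$.
\end{itemize}
Put $I(u):=\int F(u)\,d\mu$ and $\Phi(u):=\frac12B(u,u)-I(u)$. Then $\Phi\in C^1(E)$.

\begin{thm}\label{thm:abstract}
Assume {\rm(E), (F1), (F2)}.
\begin{itemize}
\item[(i)] $\Phi$ has a nonzero critical point if and only if $\iota\ge1$. In that case the infimum $c_*$ of $\Phi$ over the nonzero critical points is attained.
\item[(ii)] If $\iota\ge1$ and $f(s)/|s|$ is strictly increasing, then \eqref{eq:minimax} holds.
\item[(iii)] If $\iota=\infty$ and $f$ is odd, the critical values of $\Phi$ are unbounded above.
\end{itemize}
\end{thm}

\subsection{The reduced functional}
Since $F$ is convex and nonnegative, $F(2s)\ge sf(s)$. Together with (F1) and (F2) this gives, with new constants,
\begin{equation}\label{eq:I}
I(u)\ge c_0|u|_q^p-C\ \text{ on }E,\qquad I(w)=o(\|w\|_+^2)\ \text{ as }w\to0\text{ in }E^+.
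\end{equation}
For $w\in E^+$, the function $z\mapsto\frac12\|z^-\|_-^2+I(w+z)$ is therefore continuous, strictly convex and coercive on $Z$. Let $G(w)$ be its minimum and $z(w)$ its unique minimizer. We set
\[
U(w):=w+z(w),\qquad J(w):=\tfrac12\|w\|_+^2-G(w)=\Phi(U(w))=\max_{w+Z}\Phi.
\]

\begin{lem}\label{lem:red}
We have $J\in C^1(E^+)$, and $J$ satisfies the Palais--Smale condition. The map $U$ is a bijection between the critical points of $J$ and those of $\Phi$, with $U(0)=0$. There is $r>0$ such that
\begin{equation}\label{eq:near0}
J(w)\ge\tfrac14\|w\|_+^2\quad\text{and}\quad J'(w)w\ge\tfrac12\|w\|_+^2\qquad\text{for }\|w\|_+\le r.
\end{equation}
\end{lem}

\begin{proof}
As a partial minimum of a convex function, $G$ is convex. Since $0\le G\le I$, it is continuous and has a subgradient at every point. Using $z(w)$ as a competitor at $w+h$ gives
\[
G(w+h)-G(w)\le I(U(w)+h)-I(U(w))=I'(U(w))h+o(\|h\|_+).
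\]
Hence the subgradient equals $T^*f(U(w))$, and it is the Fr\'echet derivative of $G$. A Fr\'echet differentiable convex function is of class $C^1$.

We have $\Phi'(U(w))=0$ on $Z$ and $\Phi'(U(w))=J'(w)$ on $E^+$. By strict concavity on $u^++Z$, every critical point $u$ of $\Phi$ equals $U(u^+)$. This proves the assertion on $U$. Estimate \eqref{eq:near0} follows from \eqref{eq:I}, from $G\le I$, and from $G'(w)w\le G(2w)-G(w)\le I(2w)$.

For $u=U(w)$, (F2) yields
\begin{equation}\label{eq:AR}
2J(w)-J'(w)w=2\Phi(u)-\Phi'(u)u\ge c_0|u|_q^p-C.
\end{equation}
Along a Palais--Smale sequence we thus have $|U(w_n)|_q^p\les1+\|w_n\|_+$. The identity $w_n=J'(w_n)+T^*f(U(w_n))$ then gives $\|w_n\|_+\les(1+\|w_n\|_+)^{(p-1)/p}$. So $(w_n)$ is bounded, and $(f(U(w_n)))$ is bounded in $L^{p'}(\mu)$. Since $T^*$ is compact, the same identity shows that a subsequence of $(w_n)$ converges.
\end{proof}

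The next lemma describes $J$ at infinity. The concluding steps in (i) and (ii) are adapted from \cite[Propositions 3.5 and 2.3]{MW}.

\begin{lem}\label{lem:infty}
{\rm(i)} Let $S$ be a finite-dimensional space as in Definition~\ref{def}. Then $S^+:=\{\varphi^+:\varphi\in S\}$ has the same dimension, and $J(w)\to-\infty$ as $\|w\|_+\to\infty$ in $S^+$.

{\rm(ii)} If $w\ne0$ and $\sup_{t>0}J(tw)<\infty$, then $J(tw)\to-\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
Suppose that $t_n:=\|w_n\|_+\to\infty$, $w_n/t_n\to w$ and $J(w_n)\ge-C$. Then $u_n:=U(w_n)$ satisfies $\frac12\|u_n^-\|_-^2+I(u_n)\le\frac12t_n^2+C$. By \eqref{eq:I}, $|u_n|_q=o(t_n)$. A weak accumulation point $v$ of $u_n/t_n$ therefore satisfies
\begin{equation}\label{eq:v}
v\in\cN,\qquad v^+=w,\qquad\|v^-\|_-\le1=\|w\|_+.
\end{equation}

(i) For $0\ne\varphi\in S$ we have $\|\varphi^-\|_-<\|\varphi^+\|_+$, so $\dim S^+=\dim S$. If the second claim fails, \eqref{eq:v} holds with $w=\varphi^+$ for some $\varphi\in S$. Then $0=B(\varphi,v)\ge1-\|\varphi^-\|_->0$, a contradiction.

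(ii) Let $\|w\|_+=1$. If the claim fails, \eqref{eq:v} holds, and
$J((1+t)w)\ge\Phi(w+tv)\ge\frac12((1+t)^2-t^2)-I(w)\to\infty$, contrary to the assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}
(i) Let $u\ne0$ be a critical point. Then $B(u,\cN)=0$. If $|u|_q=0$, testing with $u^+$ and with $u$ would give $u=0$. Hence $B(u,u)=\int f(u)u\,d\mu>0$ and $\iota\ge1$.

Conversely, let $\iota\ge1$. By Lemmas~\ref{lem:red} and \ref{lem:infty}(i), the mountain pass theorem gives a nonzero critical point of $J$. The set of all such points is closed by \eqref{eq:near0}, and $J$ is bounded below on it by \eqref{eq:AR}. The Palais--Smale condition yields a minimizer.

(ii) The minimax value in \eqref{eq:minimax} is $\inf_{w\ne0}\sup_{t>0}J(tw)$, which is at least $r^2/4$. If $\sup_tJ(tw)$ is finite, a segment of this ray is a mountain pass path by Lemma~\ref{lem:infty}(ii). Thus $c_*\le\sup_tJ(tw)$.

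For the opposite inequality we use \cite[Lemma 2.2]{SW}, which states that
\[
F(ta+b)-F(a)\ge f(a)\bigl(\tfrac{t^2-1}2a+tb\bigr)\qquad(a,b\in\R,\ t\ge0).
\]
Let $u\neq0$ be a critical point at level $c_*$, and let $z\in Z$. Testing with $\frac{t^2-1}2u+tz$ gives $\Phi(tu+z)\le\Phi(u)-\frac12\|z^-\|_-^2$. Hence $\sup_tJ(tu^+)\le c_*$, and $u^+\ne0$ by Lemma~\ref{lem:red}.

(iii) We use the following case of \cite[Theorem 2.4]{BBF}. Let $J$ be an even $C^1$ functional on a Hilbert space with $J(0)=0$ that satisfies the Palais--Smale condition. Let $V,V'$ be closed subspaces with $\operatorname{codim}V<\dim V'<\infty$. If $J\ge b>0$ on a sphere of $V$ centered at $0$ and $J$ is bounded above on $V'$, then $J$ has a critical value in $[b,\infty)$.

Given $\rho>0$, compactness of $T$ provides $V$ of finite codimension with $\rho|w|_q\le\|w\|_+$ on $V$. Then $J\ge\rho^2/2-C$ on the sphere of radius $\rho$ in $V$, with $C$ independent of $\rho$. Lemma~\ref{lem:infty}(i) provides $V'$. Now let $\rho\to\infty$.\qed

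\section{Ground states of generalized nonlinear wave equations}\label{sec:wave}

We prove Theorem~\ref{thm:main} in the following more general form.

\begin{thm}\label{thm:general}
Theorem~\ref{thm:main} holds for $Lu=qf(u)$ and $\Phi(u)=\frac12B(u,u)-\int_XqF(u)$ whenever $f$ satisfies {\rm(F1)} and {\rm(F2)}. For \eqref{eq:minimax} we also assume that $f(s)/|s|$ is strictly increasing, and for the sequence $(u_n)$ that $f$ is odd.
\end{thm}

In \cite[Theorem 3.2]{MW} it is assumed that $g(s)=f(s)/|s|$ is strictly increasing with $g(0)=0$, that $F(s)\ge c_0|s|^p$, and that $|f(s)|\le C(1+|s|^{p-1})$. These conditions clearly imply (F1). They also imply (F2): for a small fixed $\eps>0$ and large $s>0$,
\[
sf(s)-2F(s)=2\int_0^s(g(s)-g(\tau))\tau\,d\tau\ge\eps^2s^2(g(s)-g(\eps s))\ges s^p,
\]
and negative $s$ are treated in the same way.

\subsection{Proof of parts (i) and (ii)}
By $(CE)_p^+$ we have $\|w\|_H\les\|w\|_+$ on $E^+$. So $E^+$ is complete, $E^+\subset\cD$, and (E) holds with the natural map $T:E^+\to Y$. Part (i) is thus Theorem~\ref{thm:abstract}.

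Under (I) we have $\|u^\pm\|_H\les\|u^\pm\|_\pm$. For $u\in\cD$, $(CC)_q$ and H\"older's inequality give
\[
\|u^0\|_H\les\|q^{1/2}u^0\|_H\les|u|_q+\|u^++u^-\|_H\les\|u\|.
\]
Hence Cauchy sequences in $\cD$ converge in $H$, and $\cD$ is complete by Fatou's lemma. This proves (ii).

\subsection{Weights that are positive on an open set}
For $\varphi\in D(L)$ and $v\in\cD$ we have $B(\varphi,v)=\int_XvL\varphi$. If $L\varphi=0$ off $\{q\ge\delta\}$ for some $\delta>0$, then $|B(\varphi,v)|\les|v|_q$, and this bound extends to $v\in E$. Therefore
\begin{equation}\label{eq:crit}
\varphi\in D(L),\quad L\varphi=0\text{ off }\{q\ge\delta\}\quad\Longrightarrow\quad B(\varphi,\cN)=0.
\end{equation}
If $E=\cD$, it is enough that $L\varphi=0$ off $\{q>0\}$.

Let $O$ be the open set in case (a) or (b). Choose nonempty open sets $O_1\subset M$ and $O_2\subset\bS^1$ with $\overline{O_1}\times O_2\subset O$, and $\alpha\in C_c^\infty(O_2)$ with $\|\alpha\|_2=1$. By (L) there are $\phi_j\in D(\cA)$ vanishing off $O_1$ with $\langle\cA\phi_j,\phi_j\rangle=1$ and $\|\phi_j\|_2\to0$. Put $\varphi_j:=\phi_j(x)\alpha(t)$. Then $L\varphi_j=0$ off $O$, again by (L), so $B(\varphi_j,\cN)=0$. As $j\to\infty$, we have $B(\varphi_j,\varphi_j)\to1$ and $B(\varphi_i,\varphi_j)=\langle L\varphi_i,\varphi_j\rangle_H\to0$ for fixed $i$. Hence $B$ is positive definite on the span of a subsequence, and $\iota(q)=\infty$.

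\subsection{Measurable weights}
In case (c) there may be no nonzero smooth function that vanishes off $\{q>0\}$. We therefore prescribe $g=L\varphi$ instead of $\varphi$. We cut off an oscillating function, remove its kernel component by means of $(CC)_q$, and show by a trace estimate that the contribution of the negative spectrum is usually small.

Let $\Omega=\{q\ge\delta\}$ and $\chi=\ind_\Omega$. For small $\delta>0$ we have $|\Omega|>0$ and, by absorption in $(CC)_q$,
\begin{equation}\label{eq:obs}
\|h\|_H\les\|\chi h\|_H\qquad(h\in\ker L).
\end{equation}
We normalize $dt$ to have mass one. We may use complex-valued functions, because a real symmetric form and its Hermitian extension have the same positive index. Put $\omega_k=\sqrt{\max\{\nu_k,0\}}$ and $d=\dim M/\deg P$. The local Weyl law \cite{Ho} gives
\begin{equation}\label{eq:weyl}
\sum_{\omega_k\le r}\zeta_k(x)^2\asymp r^d\qquad\text{uniformly in $x$, for large }r.
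\end{equation}
For $R\ge1$ and a large power of two $W$, let
\[
V:=\operatorname{span}\{\zeta_ke^{ilt}:\omega_k\le RW,\ |l|\le W\},\qquad n:=\dim V\asymp R^dW^{d+1}.
\]
Implicit constants in this subsection do not depend on $R$ or $W$.

\smallskip\noindent\emph{Step 1: a trace estimate.}
Define $Q(g):=\sum_{k,l}a(k,l)|\hat g(k,l)|^2$, where
\[
a(k,l):=\begin{cases}1/W&\text{if }|l|>2W,\ \lambda_{kl}=0,\\1/|\lambda_{kl}|&\text{if }|l|>2W,\ \lambda_{kl}<0,\\0&\text{otherwise.}\end{cases}
\]
By (G), $|\lambda_{kl}|\ge|l|\max\{\gamma,|l|-\omega_k\}$ if $\lambda_{kl}<0$. In particular $Q(g)\les\|g\|_H^2/W$. If $|l|\le W$ and $|l+s|>2W$, then $W<|s|\le\frac32|l+s|$. Summing a harmonic series, we obtain for all $k'$ and $s$
\[
\sum_{|l|\le W}a(k',l+s)\les\ind_{|s|>W}\Bigl(\frac1W+\frac{\log W}{|s|}\Bigr).
\]
Write $\chi=\sum_s\chi_s(x)e^{ist}$ and $b_s:=\|\chi_s\|_{L^2(M)}^2$, so that $\sum b_s<\infty$. The trace of the form $\phi\mapsto Q(\chi\phi)$ on $V$ equals
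\[
\sum_{\omega_k\le RW}\sum_{k',s}|\langle\chi_s\zeta_k,\zeta_{k'}\rangle|^2\sum_{|l|\le W}a(k',l+s).
\]
By Parseval's identity in $k'$ and \eqref{eq:weyl}, this is
\begin{equation}\label{eq:trace}
\les\frac{n\beta(W)}{W^2},\qquad\text{where }\beta(W):=\sum_{|s|>W}b_s\Bigl(1+\frac{W\log W}{|s|}\Bigr).
\end{equation}
The numbers $y_i=\sum_{|s|>2^i}b_s2^i/|s|$ are summable, so $\liminf iy_i=0$. Hence $\beta(W)\to0$ along a sequence of powers of two.

\smallskip\noindent\emph{Step 2: choice of a subspace.}
By \eqref{eq:weyl}, the form $\|\chi\phi\|_H^2$ has trace at least $2\theta n$ on $V$, with $\theta>0$ independent of $R$ and $W$. Its eigenvalues lie in $[0,1]$, so at least $\theta n$ of them are $\ge\theta$. By \eqref{eq:trace}, if $C$ is large, at most $\theta n/4$ eigenvalues of $Q(\chi\,\cdot)$ exceed $C\beta(W)/W^2$. So there is $V_1\subset V$ with $\dim V_1\ge3\theta n/4$ such that
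\begin{equation}\label{eq:V1}
\|\chi\phi\|_H^2\ge\theta,\qquad Q(\chi\phi)\les\beta(W)/W^2\qquad(\phi\in V_1,\ \|\phi\|_H=1).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the modes with $\lambda_{kl}=0$ and $|l|>2W$. By \eqref{eq:obs}, $\Pi\chi\Pi$ is invertible on the range of $\Pi$, uniformly in $W$. For $\phi\in V_1$ put
\[
h:=(\Pi\chi\Pi)^{-1}\Pi(\chi\phi),\qquad g:=\chi(\phi-h).
\]
Then $\Pi g=0$ and $\|h\|_H^2\les WQ(\chi\phi)$. Consequently $Q(g)\les Q(\chi\phi)$.

We now impose the linear conditions $\hat g(k,l)=0$ for all $(k,l)$ with $|l|\le2W$ and $\lambda_{kl}\le0$. There are $O(W^{d+1})$ of them. Fix $R$ so large that their number is at most $\theta n/4$ for all large $W$. They define a subspace $V_2\subset V_1$ with $\dim V_2\ge\theta n/2$.

\smallskip\noindent\emph{Step 3: positivity.}
Let $\phi\in V_2$ with $\|\phi\|_H=1$. Then $g\perp\ker L$. By (I), $g=L\varphi$ for a unique $\varphi\in D(L)$ orthogonal to $\ker L$, and $\varphi$ depends linearly on $\phi$. For large $W$ in the sequence from Step 1, \eqref{eq:V1} gives $|\langle g,\phi\rangle_H|\ge\theta-\|h\|_H\ge\theta/2$. So the projection of $g$ onto $V$ has norm at least $\theta/2$. It involves only eigenvalues in $(0,R^2W^2]$. Therefore
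\[
B(\varphi,\varphi)=\sum_{\lambda_{kl}>0}\frac{|\hat g(k,l)|^2}{\lambda_{kl}}-Q(g)\ge\frac1{W^2}\Bigl(\frac{\theta^2}{4R^2}-C\beta(W)\Bigr)>0
\]
once $\beta(W)$ is small. Since $g=0$ off $\Omega$, \eqref{eq:crit} gives $\iota(q)\ge\theta n/2$. Letting $W\to\infty$ completes the proof of Theorem~\ref{thm:general}.\qed

\subsection{The wave operator on the circle}
Here the index is infinite without any further hypothesis on $q$.

\begin{prop}\label{prop:string}
If $M=\bS^1$, $\cA=-\Delta$ and $q\not\equiv0$, then $\iota(q)=\infty$.
\end{prop}

\begin{proof}
In the coordinates $z=(\xi,\eta)=(x+t,x-t)$ we have $L=-4\partial_\xi\partial_\eta$. Choose $\delta>0$ with $|\{q\ge\delta\}|>0$. There are arbitrarily many disjoint closed coordinate discs $O$ for which $\Omega:=O\cap\{q\ge\delta\}$ has positive measure. By \eqref{eq:crit}, it suffices to find in each of them a function $\varphi\in D(L)$ supported in $O$ with $L\varphi=0$ off $\Omega$ and $\int\varphi\varphi_{\xi\eta}<0$.

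For small $a>0$, the set $\Omega'$ of all $z$ with $z+\{0,a\}^2\subset\Omega$ has positive measure. Let $\rho$ be bounded, zero off $\Omega'$, and supported in a set of diameter less than $a$. Then $\varphi:=\rho*\ind_{[0,a]^2}$ is supported in $O$. Moreover, $\varphi_{\xi\eta}$ is the alternating sum of the four translates of $\rho$ by $\{0,a\}^2$. It vanishes off $\Omega$, and
\[
\int\varphi\varphi_{\xi\eta}\,dz=\Gamma(\rho):=\iint\rho(z)\rho(z')\operatorname{sgn}(\xi-\xi')\operatorname{sgn}(\eta-\eta')\,dz\,dz'.
\]
Take $\psi\in C_c^\infty(\R^2)$ with $\int\psi_\xi\psi_\eta>0$ and put $\rho_0=\psi_{\xi\eta}$. Then $\Gamma(\rho_0)=-4\int\psi_\xi\psi_\eta<0$. Let $z_0$ be a density point of $\Omega'$ and $\rho=r^{-2}\rho_0((\cdot-z_0)/r)\ind_{\Omega'}$. The form $\Gamma$ is continuous on $L^1$ and invariant under this rescaling. Hence $\Gamma(\rho)\to\Gamma(\rho_0)$ as $r\to0$.
\end{proof}

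\section{Compact embeddings}\label{sec:emb}

Let $M$ be $\T^N$ or $\bS^N$, and let $-\Delta\zeta_k=\rho_k^2\zeta_k$ with $\rho_k\ge0$. We first derive $(CE)_p^+$ from an estimate for free waves, by the transfer argument familiar from \cite{Bo}.

\begin{lem}\label{lem:transfer}
Let $\omega_k\in\frac12\N_0$. Suppose that, for large $k$, we have $\omega_k\asymp\rho_k^m$ and
\begin{equation}\label{eq:gap}
\lambda_{kl}>0\quad\Longrightarrow\quad\lambda_{kl}\ge\tfrac12\omega_k(\omega_k-|l|)>0.
\end{equation}
Then $(CE)_p^+$ holds provided that, for some $\sigma<m/2$ and all $R\ge1$,
\begin{equation}\label{eq:str}
\Bigl\|\sum_{\rho_k\le R}a_k\zeta_ke^{i\omega_kt}\Bigr\|_{L^p(M\times(0,2\pi))}\les R^\sigma\|(a_k)\|_{\ell^2}.
\end{equation}
\end{lem}

\begin{proof}
For $u\in E^+$ and large dyadic $R$, let $u_R$ be the part of $u$ with $R/2<\rho_k\le R$. Split it into pieces $u_{R,j,\pm}$ according to the sign of $l$ and the value $j=\omega_k-|l|\in\frac12\N$, where $j\les R^m$. Up to conjugation and the factor $e^{-ijt}$, each piece is a sum as in \eqref{eq:str}. By \eqref{eq:gap} and the Cauchy--Schwarz inequality,
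\[
\|u_R\|_p\les R^\sigma\sum_{j,\pm}\|u_{R,j,\pm}\|_2\les R^{\sigma-m/2}(\log R)^{1/2}\|u\|_+.
\]
So the embedding is a norm convergent sum of operators of finite rank.
\end{proof}

If $\cA=(-\Delta)^m$ with $m$ even or $N=1$, then \eqref{eq:gap} holds with $\omega_k=\rho_k^m\in\N_0$. Bernstein's inequality in $x$ gives \eqref{eq:str} with $\sigma=N(\frac12-\frac1p)$. In these cases, therefore,
\begin{equation}\label{eq:low}
(CE)_p^+\text{ holds for all }p<\infty\text{ if }N\le m.
\end{equation}

\subsection{Wave operators on spheres}
For $c=c_N$ and odd $N$, the next result is due to Zhou \cite{Zh}; see also \cite{MW}.

\begin{prop}\label{prop:wave}
Let $M=\bS^N$, $N\ge2$, and $\cA=-\Delta+c$, where $c\le c_N$ if $N$ is odd. Then $(CE)_p^+$ holds for $2<p<\frac{2(N+1)}{N-1}$.
\end{prop}

\begin{proof}
For harmonics of degree $n$ put $\omega_k=n+\frac{N-1}2$, so that $\lambda_{kl}=\omega_k^2-l^2+c-c_N$. If $\omega_k\ne|l|$, then $|\omega_k^2-l^2|\ge\omega_k\bigl|\omega_k-|l|\bigr|\ge\omega_k/2$. The case $\omega_k=|l|$ occurs only for odd $N$, and then $\lambda_{kl}\le0$. This proves \eqref{eq:gap} for large $k$.

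The sum in \eqref{eq:str} has the form $e^{i(N-1)t/2}\sum_{n\le R}v_n(x)e^{int}$, with $v_n$ a harmonic of degree $n$. Its norm in $L^p_t$ is $\les R^{1/2-1/p}(\sum|v_n(x)|^2)^{1/2}$. In our range of $p$, Sogge \cite{So} proved $\|v_n\|_p\les R^{\frac{N-1}2(\frac12-\frac1p)}\|v_n\|_2$. Minkowski's inequality gives \eqref{eq:str} with $\sigma=\frac{N+1}2(\frac12-\frac1p)<\frac12$.
\end{proof}

\subsection{Even powers of the Laplacian}
Put $a=2$ for $M=\T^N$ and $a=1$ for $M=\bS^N$.

\begin{prop}\label{prop:even}
Let $N\ge2$ and $\cA=(-\Delta)^m$ with $m$ even. Then $(CE)_p^+$ holds for $2<p<p^*$, and it fails for
\[
p\ge\min\Bigl\{\frac{2N}{(N-m-a)_+},\frac{2(N+m)}{(N-m)_+}\Bigr\}.
\]
The two thresholds agree if $m\le2a$, if $N\le m$, or if $N\ge2(m+a)$.
\end{prop}

\begin{proof}
For the first claim we may assume, by \eqref{eq:low}, that $N>m$ and that $p$ is close to $p^*$. If $M=\T^N$ and $m=2$, then \cite[Theorem 2.4]{BD} gives \eqref{eq:str} with $\sigma=\frac N2-\frac{N+2}p+\eps$ for $p\ge\frac{2(N+2)}N$ and every $\eps>0$. We can achieve $\sigma<1$ when $p<p^*$.

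In the other cases we follow the divisor argument used on spheres in \cite{BGT}; see \cite{HS} for optimal estimates when $M=\bS^N$ and $m=2$. Label the eigenspaces by $n=\rho_k^2$ on $\T^N$ and by the degree $n$ on $\bS^N$. The sum in \eqref{eq:str} becomes $\sum_{n\le R^a}v_n(x)e^{i\varpi(n)t}$, where $\varpi(n)=n^{m/2}$ or $\varpi(n)=(n(n+N-1))^{m/2}$. In both cases $\varpi$ is an increasing integer polynomial of degree at least two.

If $\varpi(n)-\varpi(n')=b\ne0$, then $n-n'$ divides $b$, and each value of $n-n'$ leaves boundedly many choices of $n'$. So there are $O(|b|^\eps)$ solutions. This proves the case $p=4$ of
\[
\Bigl\|\sum_{n\le R^a}d_ne^{i\varpi(n)t}\Bigr\|_{L^p(\bS^1)}\les R^{a(\frac12-\frac2p)_++\eps}\|(d_n)\|_{\ell^2}.
\]
The other cases follow from H\"older's inequality and the trivial $L^\infty$ bound. Furthermore,
\[
\|v_n\|_p\les R^{\frac{N-a}2-\frac Np+\eps}\|v_n\|_2.
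\]
This holds on $\bS^N$ for $p\ge\frac{2(N+1)}{N-1}$ by \cite{So}, and on $\T^N$ for $N\ge4$ and $p\ge\frac{2(N-1)}{N-3}$ by \cite[Theorem 2.7]{BD}. These restrictions are met because $p^*>\frac{2N}{N-m}$, and $m\ge4$ on the torus. Minkowski's inequality now gives \eqref{eq:str} with
\[
\sigma=\max\Bigl\{\frac{N-a}2-\frac Np,\ \frac N2-\frac{N+2a}p\Bigr\}+2\eps,
\]
which is less than $m/2$ for $p<p^*$ and small $\eps$.

For the second claim, note that the modes with $R\le\rho_k\le2R$ span a space of dimension $\asymp R^N$, which consists of $O(R^a)$ eigenspaces. One of them, with eigenvalue $\rho^2$ say, has dimension $\ges R^{N-a}$. Let $v$ be the reproducing kernel of this eigenspace at a point, and $v'$ that of the whole space. The functions
\[
u=v(x)\cos((\rho^m-1)t),\qquad u'=v'(x)\sum_{|l|\le R^m/2}e^{ilt}
\]
belong to $E^+$. Bernstein's inequality $\|\cdot\|_\infty\les R^{N/p}\|\cdot\|_p$ for $v$ and $v'$ gives
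\[
\frac{\|u\|_p}{\|u\|_+}\ges R^{\frac{N-a}2-\frac Np-\frac m2},\qquad\frac{\|u'\|_p}{\|u'\|_+}\ges R^{(N+m)(\frac12-\frac1p)-m}.
\]
After normalization both families tend weakly to zero in $E^+$. So compactness fails if one of the exponents is nonnegative. The last claim follows by comparing the formulas.
\end{proof}

\subsection{Odd powers of the Laplacian on $\T^2$}
The eigenvalues are now the numbers $n^m-l^2$. Bounding the nonzero ones below by a power of $n$ is an open problem of the type of Hall's conjecture. We avoid it by counting the small eigenvalues.

\begin{prop}\label{prop:odd}
Let $M=\T^2$ and $\cA=(-\Delta)^m$ with $m\ge3$ odd. Then $(CE)_p^+$ holds for $2<p\le4$.
\end{prop}

\begin{proof}
We use two known results. The first is Zygmund's inequality \cite{Zy}: for $p\le4$,
\begin{equation}\label{eq:zyg}
\|v\|_p\les\|v\|_2\qquad\text{uniformly over all eigenfunctions $v$ of $\Delta$ on }\T^2.
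\end{equation}
The second is a case of the theorem of Evertse and Silverman \cite[Theorem 1]{ES}. For a prime $\ell\ge3$ and $d\in\N$, the equation $y^\ell=x^2+d$ has at most $C_\ell^sh$ integer solutions. Here $s$ is the number of primes dividing $2d$, and $h$ is the class number of $\mathbb Q(\sqrt{-d})$. Recall that $h\les d^{1/2+\eps}$ and $C_\ell^s\les d^\eps$. Taking $\ell\mid m$ and $y=n^{m/\ell}$, we get
\begin{equation}\label{eq:count}
\#\{(n,l)\in\N\times\Z:D\le n^m-l^2<2D\}\les D^{3/2+\eps}.
\end{equation}

For $u\in E^+$ and dyadic $D\ge1$, write the part of $u$ with eigenvalues in $[D,2D)$ as $u_D'+u_D''$. Here $u_D'$ contains the spatial frequencies $k\in\Z^2$ with $n=|k|^2\le D^{1/2}$. There are $O(D^{1/2})$ such $k$, and $O(D^{1/2})$ values of $l$ for each. Hence $\|u_D'\|_p\les D^{1/2-1/p}\|u_D'\|_2$.

Distinct integers $n,n'>D^{1/2}$ satisfy $|n^m-n'^m|>D$. Therefore $u_D''=\sum_lv_l(x)e^{ilt}$, where each $v_l$ is an eigenfunction and the number of terms is bounded by \eqref{eq:count}. Estimating first in $t$, and then using Minkowski's inequality and \eqref{eq:zyg}, we find $\|u_D''\|_p\les D^{(3/2+\eps)(1/2-1/p)}\|u_D''\|_2$. Altogether,
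\[
\|u_D'+u_D''\|_p\les D^{(\frac32+\eps)(\frac12-\frac1p)-\frac12}\|u\|_+.
\]
For $p<6$ and small $\eps$ the exponent is negative. Each dyadic piece has finite rank by \eqref{eq:count}, so the embedding is compact.
\end{proof}

\begin{rem}
The proof works for every $p<6$ for which \eqref{eq:zyg} holds. The recent preprint of Xie and Zhang \cite[Theorem 1.2]{XZ} gives \eqref{eq:zyg} for all $p<6$. With that input, Proposition~\ref{prop:odd} and Theorem~\ref{thm:poly}(ii) extend to $2<p<6$.
\end{rem}

\section{On the control condition and its failure}\label{sec:control}

\subsection{Measurable control sets on the circle}
The following lemma rests on Zygmund's method \cite{Zy}. Versions for dispersive equations of first order in time are due to Burq and Zhu \cite{BZ} and to Niu, Wang and Xiang \cite{NWX}. We include the proof for our operator.

\begin{lem}\label{lem:cc}
If $M=\bS^1$, $\cA=(-\Delta)^m$ with $m\ge2$, and $q\not\equiv0$, then $(CC)_q$ holds.
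\end{lem}

\begin{proof}
The kernel consists of the functions with frequencies in $\Lambda=\{(k,\pm k^m):k\in\Z\}$. A nonzero vector $(a,b)$ is a difference of two points of $\Lambda$ in at most $4m$ ways, because none of the polynomials $\pm(k+a)^m\pm k^m-b$ vanishes identically. Normalize $|X|=1$ and let $|\Omega|>0$. If $h$ has frequencies in $\Lambda'\subset\Lambda$, then
\[
\int_\Omega|h|^2\ge\Bigl(|\Omega|-\Bigl(\sum_{\alpha\ne\alpha'\in\Lambda'}|\widehat{\ind_\Omega}(\alpha-\alpha')|^2\Bigr)^{1/2}\Bigr)\|h\|_H^2.
\]
The sum converges for $\Lambda'=\Lambda$, so it is small for a suitable cofinite $\Lambda'$. Thus, for every set $\Omega$ of positive measure, the restriction map $\ker L\to L^2(\Omega)$ has closed range and finite-dimensional null space.

It remains to prove injectivity. Let $h\in\ker L$ vanish on $\Omega$, and suppose it has infinitely many frequencies. Distinct characters are linearly independent on every open set, so the translates of $h$ by vectors in any neighborhood of $0$ span an infinite-dimensional space. We can therefore choose linearly independent translates $h(\cdot+\tau_j)$, $j\in\N$, with $\sum_j|\Omega\setminus(\Omega-\tau_j)|<|\Omega|$. They all vanish on one set of positive measure, which is impossible. So $h$ is a trigonometric polynomial, and hence $h=0$. Finally take $\Omega=\{q\ge\delta\}$ with small $\delta>0$.
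\end{proof}

\subsection{A positive weight without square integrable solutions}\label{sub:ii}
We prove Theorem~\ref{thm:counter}(ii). The weight will be concentrated on chains of small sets that wind many times around characteristic rectangles. Each turn changes the kernel component of a solution by nearly the same amount, and integrability forces this amount to be zero. We use $(\xi,\eta)=(x+t,x-t)$ as coordinates on the universal cover of $X$. We write $f(s)=|s|^{p-2}s$, and $\av_A$ for the mean over $A$.

\smallskip\noindent\emph{Step 1: the weight.}
Let $R_n=[\alpha_n,\alpha_n']\times[\beta_n,\beta_n']$ be a sequence that contains infinitely often each rectangle with rational vertices and side lengths in $(0,1)$. Choose inductively $\delta_n>0$, smaller than the sides of $R_n$, and integers $\ell_n\ge n/\delta_n$, such that $\sum_{n'>n}\delta_{n'}\le\delta_n/(4\ell_n)$.

Cut each of $[\alpha_n,\alpha_n+\delta_n)$ and $[\alpha_n',\alpha_n'+\delta_n)$ into $\ell_n$ equal intervals. Delete from them all points that are congruent modulo $2\pi$ to a point of such an interval with larger $n$. The resulting $\xi$-sets are pairwise disjoint modulo $2\pi$, and those of generation $n$ have measure at least $\delta_n/(2\ell_n)$. Construct $\eta$-sets from $\beta_n,\beta_n'$ in the same way.

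List the $4\ell_n$ sets of generation $n$ so that they belong in turn to $\alpha_n,\beta_n,\alpha_n',\beta_n',\alpha_n,\dots$. Concatenate these lists to a sequence $A_1,A_2,\dots$. Let $C_j\subset X$ be the strip $\{\xi\in A_j+2\pi\Z\}$ for odd $j$, and $\{\eta\in A_j+2\pi\Z\}$ for even $j$. For $j\ge2$ let $S_j\subset C_{j-1}\cap C_j$ be the image in $X$ of the product of $A_{j-1}$ and $A_j$. The sets $S_i$ are pairwise disjoint, and only $S_j$ and $S_{j+1}$ meet $C_j$.

Put $\eps_2=1$ and $\eps_{j+1}=(\eps_j|S_j|/j)^j$. Define $q=\eps_j$ on $S_j$. At every other point $z$, let $q(z)$ be the minimum of $1$ and the at most two numbers $\eps_{j+1}$ with $z\in C_j$. Then $0<q\le1$, and $q\le\eps_{j+1}$ on $C_j\setminus S_j$.

\smallskip\noindent\emph{Step 2: the kernel component is almost constant on $A_j$.}
Let $u\in L^2(X)$ be a distributional solution with $|u|_q<\infty$. Then $g:=qf(u)\in L^{p'}(X)$. By the Hausdorff--Young inequality and $\sum_{k^2\ne l^2}|k^2-l^2|^{-p'}<\infty$, the function $w:=u^++u^-$ is continuous. Thus $u=w+a(\xi)+b(\eta)$ with $a,b\in L^2(\bS^1)$. Let $a_j$ be the restriction of $a$ (for odd $j$) or of $b$ (for even $j$) to $A_j$. Since $u\in L^p(S_{j+1})$, we have $a_j\in L^p(A_j)$.

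The Fourier coefficients of $g$ vanish for $k^2=l^2$. So $g$ is orthogonal to all bounded periodic functions of $\xi$ alone or of $\eta$ alone. Testing with such functions supported in $C_j$, we obtain on $S_j$
\begin{equation}\label{eq:mean}
\av_{A_j}\bigl|\av_{A_{j-1}}f(u)\bigr|\le\frac1{\eps_j|S_j|}\int_{C_j\setminus S_j}q|u|^{p-1}\les\frac{\eps_{j+1}^{1/p}}{\eps_j|S_j|}\to0.
\end{equation}
Let $w_j$ be a value of $w$ on $S_j$, so that $r_j:=\sup_{S_j}|w-w_j|\to0$. The function $h_j(s):=\av_{A_{j-1}}f(w_j+s+a_{j-1})$ is continuous and satisfies
\begin{equation}\label{eq:mono}
h_j(s)-h_j(s')\ge2^{2-p}(s-s')^{p-1}\qquad(s\ge s').
\end{equation}
Let $d_j$ be its zero. The inner mean in \eqref{eq:mean} lies between $h_j(a_j-r_j)$ and $h_j(a_j+r_j)$, so its modulus is at least $2^{2-p}(|a_j-d_j|-r_j)_+^{p-1}$. Hence
\begin{equation}\label{eq:const}
\av_{A_j}|a_j-d_j|^{p-1}\to0.
\end{equation}
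It follows that $h_j(-w_j-d_{j-1})\to0$. By \eqref{eq:mono}, $d_j+d_{j-1}+w_j\to0$.

\smallskip\noindent\emph{Step 3: conclusion.}
For $R=[\alpha,\alpha']\times[\beta,\beta']$ put
\[
s(R):=w(\alpha,\beta)-w(\alpha',\beta)+w(\alpha',\beta')-w(\alpha,\beta')=-\frac14\int_Rg\,d\xi\,d\eta.
\]
Let $K_n$ be the set of the $\ell_n$ indices of generation $n$ that belong to $\alpha_n$. If $j,j+4\in K_n$, then Step 2 gives
\[
d_{j+4}-d_j=w_{j+1}-w_{j+2}+w_{j+3}-w_{j+4}+o(1)=s(R_n)+o(1)
\]
as $n\to\infty$, uniformly in $j$. Suppose that $s(R)\ne0$ for one of our rectangles. For large $n$ with $R_n=R$, the numbers $d_j$, $j\in K_n$, are then $|s(R)|/2$-separated. By \eqref{eq:const},
\[
\|a\|_{L^1}\ge\frac{\delta_n}{2\ell_n}\sum_{j\in K_n}(|d_j|-1)_+\ges\delta_n\ell_n\ge n,
\]
which is absurd. So $g$ has integral zero over all these rectangles, and $g=0$. Since $q>0$, we get $u=0$.\qed

\subsection{A weight without nonzero weak solutions}\label{sub:iii}
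We prove Theorem~\ref{thm:counter}(iii). Put $n=\frac{N-1}2\in\N$. For $\theta=e+ie'$ with orthonormal $e,e'\in\R^{N+1}$, let $z_\theta(x,t):=e^{it}\,\theta\cdot x$. The polynomial $(\theta\cdot x)^k$ is harmonic, so $e^{int}z_\theta^k\in\ker L$ for all $k\ge0$.

Runge's theorem, applied on finite unions of disjoint closed squares, shows that every continuous function on the closed unit disc is an almost everywhere limit of holomorphic polynomials. The distribution of $z_\theta$ is absolutely continuous. Hence each function
\begin{equation}\label{eq:test}
e^{int}z_\theta^j\,\overline{z_\theta}^{\,k}\qquad(j,k\ge0)
\end{equation}
is an almost everywhere limit of smooth elements of $\ker L$. Fix a small cap $\omega\subset\bS^N$ and a countable dense set of vectors $\theta$. By Egorov's theorem there is $\Omega\subset\omega\times\bS^1$ of positive measure on which these countably many limits are all uniform.

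Let $u$ be a weak solution for $q=\ind_\Omega$, and put $g=q|u|^{p-2}u$. Then $g$ annihilates the smooth elements of $\ker L$, and therefore all functions \eqref{eq:test}. So $g_l(x):=\int g(x,t)e^{i(n+l)t}dt$ annihilates all rotations of $(\theta\cdot x)^j(\bar\theta\cdot x)^k$ whenever $j-k=l$.

This homogeneous polynomial is not divisible by $|x|^2$, so its harmonic component of degree $j+k$ is nonzero. The spaces of spherical harmonics are irreducible and pairwise inequivalent. Hence $g_l$ annihilates all harmonics of degrees $|l|,|l|+2,\dots$. It follows that $g_l(x)+(-1)^lg_l(-x)$ is a polynomial. It vanishes off $\omega\cup(-\omega)$, so it is zero, and $g_l=0$ because $\omega\cap(-\omega)=\varnothing$. Thus $g=0$ and $|u|_q=0$. Testing with eigenfunctions of $L$ gives $u^\pm=0$, so $u=0$.\qed

\section{Proofs of Theorems \ref{thm:circle}, \ref{thm:sphere}, \ref{thm:poly} and \ref{thm:counter}}\label{sec:proofs}

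All operators in these theorems belong to the model case. They satisfy (I), since $\sigma(L)$ lies in a translate of $\Z$. By Theorem~\ref{thm:main}, property (S) follows from $(CE)_p^+$ and $\iota(q)=\infty$, while $E=\cD$ follows from $(CC)_q$.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
The embedding is \eqref{eq:low}. For $m=1$ apply Proposition~\ref{prop:string}. For $m\ge2$, Lemma~\ref{lem:cc} gives $(CC)_q$, and (G) holds because the $\nu_k$ are squares. So case (c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The embedding is Proposition~\ref{prop:wave}. In the notation of its proof, $|\lambda_{kl}|\ge\frac12(\omega_k+|l|)-|c-c_N|$ if $\omega_k\ne|l|$, and $\lambda_{kl}=c-c_N$ otherwise. In (i) and (ii) the kernel is therefore finite-dimensional. It consists of real analytic functions, so $(CC)_q$ holds for every $q\not\equiv0$. For even $N$ the same inequality gives (G). Statements (i), (ii) and (iii) now follow from cases (c), (b) and (a), respectively.
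\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Combine case (a) with Propositions~\ref{prop:even} and \ref{prop:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Parts (ii) and (iii) were proved in Subsections~\ref{sub:ii} and \ref{sub:iii}. For (i), let $y\ne0$ be a $2\pi$-periodic solution of $-y''=|y|^{p-2}y$; it is obtained by rescaling any nonzero solution. For an interval $A\subset\bS^1$ put $u=\ind_A(x_1+t)\,y(x_2)$. Then $u\in D(L)\cap L^\infty(X)$ and $Lu=|u|^{p-2}u$. Every nonzero weak solution has energy $(\frac12-\frac1p)\int_X|u|^p>0$, and for our solutions this tends to zero with $|A|$. So the infimum of the energies is not attained.
\end{proof}

\end{document}
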